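\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tor}{Tor}

\title{Separable rational connectedness in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Fano variety of Picard number one can fail to be separably rationally connected in a characteristic which is doubly exponential in its dimension, even when it is globally $F$-regular. One example is a terminal Fano threefold in characteristic $41$. For strongly $F$-regular singularities, separable uniruledness also fails in a doubly exponential range. As an application we find rationally connected complex varieties whose torsion order is at least triply exponential in the dimension, and we determine all the primes which divide it.
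\end{abstract}

\maketitle

In characteristic zero a Fano variety with klt singularities is rationally connected \cite{Zhang}. In characteristic $p$ the useful property is a stronger one, which asks that the rational curves move separably. Throughout, a Fano variety is a normal projective variety whose anticanonical divisor is $\QQ$-Cartier and ample, and $k$ is an algebraically closed field of characteristic $p>0$.

\begin{defn}
Let $u:\PP^1\times U\to X$ be a family of non-constant rational curves on a projective variety. If $u$ can be chosen dominant and separable, then $X$ is \emph{separably uniruled}. If it can be chosen so that the induced map $\PP^1\times\PP^1\times U\to X\times X$ is dominant and separable, then $X$ is \emph{separably rationally connected}.
\end{defn}

Koll\'ar \cite{Kollar95} discovered that inseparable cyclic covers of $\PP^n$ give mildly singular Fano varieties without these properties. Tian \cite{Tian} proved that if a variety of Picard number one has separably uniruled smooth locus and is not separably rationally connected, then its tangent sheaf is unstable. Recently Waldron and Witaszek \cite{WW} found a smooth Fano fourfold in characteristic $2$ which is not separably uniruled, and Jovinelly, Lehmann and Riedl \cite{JLR} described the instability which can occur on a globally $F$-regular variety.

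These failures look like accidents of small characteristic. A degree $p$ cyclic cover of $\PP^n$ is Fano only if $p\le n+1$. In the positive direction, a smooth globally $F$-regular threefold with a Mori fibration over a curve or a surface is separably rationally connected once $p\ge 11$ (Theorem 0.2, \cite{GLPSTZ}). So it is natural to ask:

\begin{ques}\label{ques:main}
How large must $p$ be, in terms of $n$, for every $n$-dimensional Fano variety with mild singularities to be separably rationally connected?
\end{ques}

We show that no polynomial or exponential bound is enough. Let $s_1,s_2,\ldots$ be Sylvester's sequence $2,3,7,43,\ldots$, defined by
\[
d_0=1,\qquad s_n=d_{n-1}+1,\qquad d_n=s_1\cdots s_n.
\]
The $s_i$ are pairwise coprime and $\sum_{i\le n}1/s_i=1-1/d_n$. We have $d_3=42$, $d_4=1806$, $d_5=3263442$, and $d_n>2^{2^{n-1}}$ for $n\geq 2$.

\begin{thm}\label{thm:main}
Let $n\ge3$ and let $p<d_n$ be a prime.
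\begin{enumerate}
\item There is a $\QQ$-factorial Fano variety $Y$ over $k$, of dimension $n$ and Picard number one, with strongly $F$-regular singularities, which is not separably rationally connected.
\item If $p\le 3^{2^{n-4}}$, then $Y$ can be chosen not separably uniruled.
\item If $p\ge \frac47 d_n$, then $Y$ can be chosen globally $F$-regular.
\end{enumerate}
\end{thm}

The range in (3) contains a prime for every $n\geq 3$, by \cite{Nagura}. We give an application to complex varieties in Theorem \ref{thm:torsion}.

The obstruction we use is Koll\'ar's differential form. Okada \cite{Okada} has applied it to weighted hypersurfaces, including the family of threefolds which appears below. Sylvester's sequence is a familiar source of extremal weighted hypersurfaces, see \cite{ETW}. Our point is that on a suitable affine variety Koll\'ar's form can be estimated along every valuation at once, and that the estimate does not get worse as $p$ grows.

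\begin{defn}
Let $n\ge3$, and let $a_1,\ldots,a_n\ge2$ be integers prime to $p$ with
\[
\eps:=1-\sum_{i=1}^n\frac1{a_i}>0.
\]
Give $x_i$ the weight $1/a_i$. A polynomial $f\in k[x_1,\ldots,x_n]$ is \emph{admissible} with exponents $a_i$ if
\[
f=x_1^{a_1}+\cdots+x_n^{a_n}+(\text{terms of weight}<1)
\]
and $f_{11}f_{22}-f_{12}^2\ne0$ at every critical point of $f$. Here subscripts on $f$ denote partial derivatives.
\end{defn}

The leading term of $f_i$ is $a_ix_i^{a_i-1}$. So the scheme of critical points is finite over the space of lower order terms, and admissibility is an open condition. Admissible polynomials exist over $\FF_p$ for all such exponents. If $p=2$, add $x_1x_2$ to $\sum x_i^{a_i}$. If $p$ is odd, then for $i=1,2$ add $x_i$ when $p\nmid a_i-1$, and add $x_i^2$ when $p\mid a_i-1$.

For an admissible $f$ put
\[
V=\{z^p=f(x_1,\ldots,x_n)\}\subset\Aff^{n+1}.
\]
This is a normal variety. Its smooth locus $V^\circ$ is the complement of the finitely many points over the critical points of $f$. On $V^\circ$ we have $\sum f_i\,dx_i=0$. Hence the forms
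\[
\eta=(-1)^j\,\frac{dx_1\wedge\cdots\wedge\widehat{dx_j}\wedge\cdots\wedge dx_n}{f_j}
\]
on the open sets $\{f_j\neq0\}$ glue to a section $\eta\in H^0(V^\circ,\Omega^{n-1})$. The $n$-form $dz\wedge\eta$ vanishes nowhere on $V^\circ$.

Let $R$ be a discrete valuation ring essentially of finite type over $k$, with uniformizer $\pi$, valuation $v$ and fraction field $L$. Write $\Omega^1_{\log}=\Omega^1_{R/k}+R\,d\pi/\pi$ and $\Omega^q_{\log}=\wedge^q\Omega^1_{\log}$. Then $dg\in\pi^{v(g)}\Omega^1_{\log}$ for all $g\in L^*$. Elements of $\pi\Omega^q_{\log}$ are regular and pull back to zero on the residue field. Elements of $\pi^2\Omega^q_{\log}$ lie in $\pi\Omega^q_{R/k}$.

\begin{lem}\label{lem:estimate}
Let $\gamma:\Spec L\to V^\circ$ be a $k$-morphism which does not extend to a morphism $\Spec R\to V^\circ$. Then $\gamma^*\eta\in\pi\Omega^{n-1}_{\log}$. If moreover $v(z)<0$ and $\eps>1/(p+1)$, then $\gamma^*\eta\in\pi^2\Omega^{n-1}_{\log}$.
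\end{lem}

\begin{proof}
Suppose first that some $x_i$ has a pole. Let $N=\max_i(-a_iv(x_i))>0$, and let the maximum be attained at $i=j$. A monomial of weight $\lambda$ has valuation at least $-N\lambda$. All the terms of $f_j$ other than $a_jx_j^{a_j-1}$ have weight less than $1-1/a_j$. Therefore $v(f_j)=-N(1-1/a_j)$. If $x_i=0$ in $L$ for some $i\neq j$, then $\gamma^*\eta=0$. Otherwise $\gamma^*\eta\in\pi^m\Omega^{n-1}_{\log}$ for the integer
\[
m=\sum_{i\ne j}v(x_i)-v(f_j)\ \ge\ -N\sum_{i\ne j}\frac1{a_i}+N\Bigl(1-\frac1{a_j}\Bigr)=N\eps>0.
\]
If $v(z)<0$, then $N\ge -v(f)=-p\,v(z)\ge p$. But $N\ne p$, because $N$ is a multiple of $a_j$. So $N\ge p+1$, and $m\ge2$ when $\eps>1/(p+1)$.

Suppose now that all the $x_i$ lie in $R$. Then $z\in R$, and the closed point of $\Spec R$ maps to a critical point $c$ of $f$. By admissibility,
\[
f_1,\ f_2,\ x_3-c_3,\ \ldots,\ x_n-c_n
\]
are local coordinates on $\Aff^n$ at $c$. If $f_1=f_2=0$ in $L$, then all the $dx_i$ lie in the span of $dx_3,\ldots,dx_n$, and $\gamma^*\eta=0$. So we may assume that $f_1\ne0$ and $v(f_1)\le v(f_2)$. For suitable $\alpha,\beta\in R$ we have
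\[
\gamma^*\eta=\frac{\alpha\,df_1+\beta\,df_2}{f_1}\wedge d(x_3-c_3)\wedge\cdots\wedge d(x_n-c_n).
\]
The first factor lies in $\Omega^1_{\log}$, and each of the other $n-2\ge1$ factors lies in $\pi\Omega^1_{\log}$.
\end{proof}

\begin{cor}\label{cor:notSRC}
A projective variety $Y$ birational to $V$ is not separably rationally connected. If $\eps>1/(p+1)$, it is not separably uniruled.
\end{cor}

\begin{proof}
Let $u:\PP^1\times U\to Y$ be dominant, let $F=k(U)$, and let $s$ be a coordinate on $\PP^1$. By Lemma \ref{lem:estimate} the form $\theta=u^*\eta$ is regular at every closed point of $\PP^1_F$. Since
\[
\Omega^1_{\PP^1_F/k}=(\Omega^1_{F/k}\otimes\OO)\oplus\OO(-2),
\]
it is constant, that is, $\theta\in\Omega^{n-1}_{F/k}$. So the nonzero rational form $\mathrm{pr}_1^*\eta-\mathrm{pr}_2^*\eta$ on $Y\times Y$ pulls back to zero on $\PP^1\times\PP^1\times U$. This is impossible for a dominant separable map, which proves the first statement.

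Now assume that $\eps>1/(p+1)$, and that $u$ is separable and non-constant along $\PP^1$. If $\partial/\partial s$ kills $k(Y)$, then $k(Y)\subset F(s^p)$, and this extension is again separable. So after replacing $s$ by a power we may assume that $\partial/\partial s$ does not kill $k(Y)$.

By separability $\theta\neq0$. Being constant, $\theta$ is nonzero in every fiber of $\Omega^{n-1}_{\PP^1_F/k}$. By the second part of Lemma \ref{lem:estimate}, the function $z$ has no pole on $\PP^1_F$. Thus $z\in F$, and the contraction of $u^*(dz\wedge\eta)=dz\wedge\theta$ with $\partial/\partial s$ is zero. On the other hand, let $y_1,\ldots,y_n$ be a separating transcendence basis of $k(Y)$. Then $dz\wedge\eta$ is a nonzero multiple of $dy_1\wedge\cdots\wedge dy_n$. The $dy_i$ stay linearly independent over $F(s)$, and some $\partial y_i/\partial s$ is nonzero. So the contraction is nonzero, a contradiction.
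\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first note two properties of $V$. At a singular point over $c$, the equations $x_i=c_i$, $i\ge3$, cut out a surface which is formally $z^p=uv$, by admissibility. This surface is toric, hence strongly $F$-regular. A Gorenstein local ring is strongly $F$-regular if its quotient by a regular sequence is (Theorem 4.2 and Corollary 4.7, \cite{HH94}, and \cite{HH89}). So $V$ is strongly $F$-regular.

Next, $V\to\Aff^n$ is finite and purely inseparable, so the class group of $V$ is torsion. Therefore a normal projective compactification of $V$ with irreducible boundary is $\QQ$-factorial of Picard number one.

Let $m$ be the least common multiple of the $a_i$. Give $t,z,x_i$ the degrees $1,m,pm/a_i$, and let $Y$ be the closure of $V$ in the corresponding weighted projective space, where $\Aff^{n+1}$ is the chart $t\ne0$. It is a hypersurface of degree $pm$. Its boundary is the irreducible divisor
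\[
t=0,\qquad z^p=\sum x_i^{a_i}.
\]
Along $t=0$ the affine cone over $Y$ is smooth except at the vertex. Direct summands of strongly $F$-regular rings are strongly $F$-regular, so $Y$ has strongly $F$-regular singularities. The degrees of $z,x_1,\ldots,x_n$ have no common factor, so the torus acts freely on the cone in codimension one. Adjunction gives
\[
K_Y=\OO_Y\Bigl(pm-1-m-\sum\frac{pm}{a_i}\Bigr)=\OO_Y\bigl(m(p\eps-1)-1\bigr).
\]
Thus $Y$ is Fano if $\eps<1/p$. By Corollary \ref{cor:notSRC}, parts (1) and (2) are reduced to a choice of exponents.

For (1) we need $0<\eps<1/p$. If $p\nmid d_n$, take $a_i=s_i$. If $p=2$, start with the exponents $3,3$. If $p\mid s_j$ with $2\le j\le n$, start with $s_1,\ldots,s_{j-1},s_j+1$, for which
\[
1-\sum\frac1{a_i}=\frac{2}{d_{j-1}(d_{j-1}+2)}\le\frac1{s_j+1}<\frac1p.
\]
In the last two cases, complete the list with large integers prime to $p$.

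For (2) we need $1/(p+1)<\eps<1/p$. Put $r_0=p/(p+1)$. Let $a_i$ be the least integer prime to $p$ which exceeds $1/r_{i-1}$, and put $r_i=r_{i-1}-1/a_i$. Since $a_i\le 1/r_{i-1}+2$, we have
\[
0<r_i\le\frac{2r_{i-1}^2}{1+2r_{i-1}}.
\]
This gives $r_1\le\frac23$, $r_2\le\frac8{21}$, $r_3\le\frac{128}{777}<\frac16$, and $2r_i\le(2r_{i-1})^2$. Hence
\[
r_n<\tfrac12\,3^{-2^{n-3}}\le\frac1{2p^2}<\frac1{p(p+1)},
\]
and $\eps=1/(p+1)+r_n$ lies in the required interval.

For (3) we use a different compactification. Write $d=d_n$, $w_i=d/s_i$ and $e=d-p$. Then $\sum w_i=d-1$ and $1\le e\le\frac37d$. Also $p\nmid d$, since $d/2<p<d$. In $\PP(1,1,w_1,\ldots,w_n)$, with coordinates $t,z,x_i$, consider
\begin{equation}\label{eq:GFR}
Y=\{z^pt^e=\Phi(t,x)\},\qquad \Phi=x_1^{s_1}+\cdots+x_n^{s_n}+t\,\Psi(t,x),
\end{equation}
where $\Psi$ is a general form of degree $d-1$. The polynomial $f=\Phi(1,x)$ is admissible, and $Y$ is a compactification of $V$ with irreducible boundary. Along $t=0$ the cone over $Y$ is smooth outside the line $t=x_1=\cdots=x_n=0$, so $Y$ is normal. The torus acts freely outside $t=z=0$, so $K_Y=\OO_Y(-1)$. It remains to prove that the cone is strongly $F$-regular, for then $Y$ is globally $F$-regular (Proposition 5.3, \cite{SS}).

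We use the following criterion, which combines \cite{Fedder} with Theorem 3.3 of \cite{HH89}. Let $A$ be the local ring at the origin of an integral hypersurface $\{H=0\}$, and let $c$ be a polynomial which is nonzero in $A$. Suppose that $A[1/c]$ is strongly $F$-regular, and that $cH^{p-1}$ contains a monomial with all exponents less than $p$. Then $A$ is strongly $F$-regular.

Apply it first in the chart $z=1$, with $H=\Phi-t^e$ and $c=x_n$. We know that this chart is strongly $F$-regular away from the origin. Write $d'=d_{n-1}$, an even number with $d'\le d/7$, and put
\[
N=\frac{d'^2}2=\frac{d-d'}2,\qquad b=p-1-N,\qquad l_i=\frac N{s_i}\ \ (i<n),\qquad l_n=\frac{d'}2-1.
\]
These are non-negative integers, and
\[
N\ge\tfrac37d\ge e,\qquad s_nl_n<N,\qquad \sum_{i=1}^n l_i=N\Bigl(1-\frac1{d'}\Bigr)+\frac{d'}2-1=N-1.
\]
Hence
\[
\mu=t^e\,(tx_1\cdots x_n)^b\prod_{i=1}^n (x_i^{s_i})^{l_i}
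\]
is a product of $1+b+\sum l_i=p-1$ monomials of $H$, and all the exponents of $x_n\mu$ are less than $p$. For $\Psi=\lambda x_1\cdots x_n$, the coefficient of $\lambda^b\mu$ in $H^{p-1}$ is $-(p-1)!/(b!\prod l_i!)\neq 0$. So $\mu$ occurs in $H^{p-1}$ for general $\Psi$, and the whole chart is strongly $F$-regular.

Now apply the criterion at the vertex of the cone, with $c=z$. Modulo $z^p$ the equation of the cone is $\Phi$. The same choice of $\Psi$ shows that $(tx_1\cdots x_n)^{p-1}$ occurs in $\Phi^{p-1}$ for general $\Psi$. So $z\Phi^{p-1}$ contains a monomial with all exponents less than $p$, and we are done.
\end{proof}

\begin{ex}
Take $n=3$ and $p=41$ in \eqref{eq:GFR}. We obtain the threefold
\[
Y=\{z^{41}t=x_1^2+x_2^3+x_3^7+t\,\Psi(t,x)\}\subset\PP(1,1,21,14,6).
\]
Since $e=1$, its cone is smooth along $t=0$ except at the vertex. The only singularities of $Y$ on $t=0$ are three quotient points, of types $\frac12(1,1,1)$, $\frac13(1,1,2)$ and $\frac17(1,1,6)$. The general $f$ has twelve nondegenerate critical points, as $x_1^2+x_2^3+x_2+x_3^7+x_3$ does. Over each of them $Y$ is formally $z^{41}=y_1^2+y_2^2+y_3^2$. This is resolved by blowing up a double point twenty times, each time with discrepancy one. So $Y$ is a terminal, $\QQ$-factorial, globally $F$-regular Fano threefold of Picard number one in characteristic $41$ which is not separably rationally connected.
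\end{ex}

\begin{rem}
By Lemma \ref{lem:estimate} the form $\eta$ is regular on the whole smooth locus of $Y$. So the tangent sheaves of all these Fano varieties are unstable. By Theorem 1.2 of \cite{JLR}, a projective globally $F$-regular variety has a unique purely inseparable crepant cover whose smooth locus carries no pluridifferential forms. Theorem \ref{thm:main}(3) shows that this cover can be non-trivial when the dimension is only of the order of $\log\log p$.
\end{rem}

We turn to characteristic zero. The varieties above, for many different $p$, are reductions of a single rationally connected variety, and each of them leaves a trace in its Chow group.

\begin{defn}
Let $X$ be a smooth projective rationally connected variety over an algebraically closed field $K$ of characteristic zero. Let $\delta_X$ be its generic point, viewed as a $K(X)$-point, and let $x\in X(K)$. The \emph{torsion order} $\Tor(X)$ is the order of $\delta_X-x$ in $\CH_0(X_{K(X)})$.
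\end{defn}

This number is finite, independent of $x$, and unchanged by extensions of algebraically closed fields. It is a stable birational invariant, so we also use it for singular or open varieties. It divides the degree of every generically finite dominant rational map from a projective space to $X$. See \cite{CL} for these facts. For a smooth Fano hypersurface of dimension $n$ it divides $(n+1)!$, so its prime factors are at most $n+1$. Lower bounds for hypersurfaces are proved in \cite{CL} and \cite{Schreieder21}.

\begin{thm}\label{thm:torsion}
Let $n\ge3$, $d=d_n$ and $w_i=d/s_i$. Let $X\subset\PP(1,1,w_1,\ldots,w_n)$ be a very general complex hypersurface of degree $d$. Then $X$ is a rationally connected variety of dimension $n$, and
\[
\prod_{p<d}p\ \ \Big|\ \ \Tor(X)\ \ \Big|\ \ \frac{d!}{w_1!\cdots w_n!}.
\]
In particular the primes dividing $\Tor(X)$ are exactly the primes less than $d$. The first divisibility also holds for some such hypersurfaces defined over $\QQ$.
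\end{thm}

By Chebyshev's estimate the product on the left is exponential in $d_n$, hence triply exponential in $n$. For $n=3$ the two bounds differ by a factor of $1440$. The lower one says that a unirational parametrization of a very general $X_{42}\subset\PP(1,1,6,14,21)$, if there is one, has degree divisible by
\[
2\cdot3\cdot5\cdots37\cdot41=304250263527210.
\]

The lower bound follows the degeneration method of Voisin \cite{Voisin}, with differential forms as in \cite{Totaro} and \cite{CL}. As in \cite{Schreieder19}, vanishing at the boundary replaces any study of a resolution.

\begin{lem}\label{lem:chow}
The generic point $\delta_V$ is not killed in $\CH_0(V^\circ_{k(V)})$ by any integer prime to $p$.
\end{lem}

\begin{proof}
Let $F=k(V)$. For a finite extension $E/F$, separable or not, there is a trace map $\operatorname{Tr}_{E/F}:\Omega^q_{E/k}\to\Omega^q_{F/k}$. These maps are transitive and satisfy the projection formula. We need the following case of the residue theorem (\S\S16--17 of \cite{Kunz}, or \S2 of \cite{Rulling}). If $C$ is a regular projective curve over $F$, $\omega\in H^0(C,\Omega^q_{C/k})$ and $g\in F(C)^*$, then
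\begin{equation}\label{eq:residue}
\sum_{y\in C}v_y(g)\operatorname{Tr}_{F(y)/F}(y^*\omega)=0.
\end{equation}
Up to a common sign, the terms are the residues of $\omega\wedge dg/g$.

Send a closed point $y$ of $V^\circ_F$ to $\operatorname{Tr}_{F(y)/F}(y^*\eta)\in\Omega^{n-1}_{F/k}$, and extend linearly. We claim that this respects rational equivalence. Take an integral closed curve in $V^\circ_F$, with normalization $C^\circ$ and regular projective model $C$. By Lemma \ref{lem:estimate}, the pull-back $\omega$ of $\eta$ is regular on $C$, and $y^*\omega=0$ for $y\in C\setminus C^\circ$. So \eqref{eq:residue} proves the claim.

We get a homomorphism from $\CH_0(V^\circ_F)$ to an $\FF_p$-vector space, and it sends $\delta_V$ to $\eta\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
We take the coefficients of $X$ to be algebraically independent over $\QQ$. All the weights divide $d$, so $X$ is quasi-smooth. It has quotient singularities and $K_X=\OO_X(-1)$, so it is rationally connected \cite{Zhang}. Let $\widetilde X\to X$ be a resolution which is an isomorphism over the smooth locus. The chart $t\neq0$ of $X$ is a smooth affine hypersurface $W=\{G(z,x)=0\}$, where $G$ is a combination of the monomials $z^jx_1^{m_1}\cdots x_n^{m_n}$ with $j/d+\sum m_i/s_i\le1$.

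We begin with the lower bound. For each prime $p<d$ we choose a polynomial $G_p$ over $\FF_p$ in the span of these monomials. If $p\nmid d$, take $G_p=z^p-f(x)$, with $f$ admissible for the exponents $s_1,\ldots,s_n$. If $p\mid s_j$, take $G_p=x_j^p-f$, where $f$ is admissible in the variables $x_i$ ($i\ne j$) and $z$, for the exponents $s_i$ ($i\ne j$) and $d-1$. In both cases $\{G_p=0\}$ is one of our varieties $V$, over $k=\overline{\FF}_p$.

Since $\ZZ_p$ is uncountable, we may identify the coefficients of $G$ with algebraically independent elements of $\ZZ_p$ so that $G$ reduces to $G_p$. Let $T=\Tor(X)$. Choose the base point in $\widetilde X\setminus W$, and restrict the relation defining $T$ to $W$. We find that
\[
T\delta_W=0\quad\text{in }\CH_0(W_{K(W)}),
\]
where $K$ is a finite extension of the fraction field of the Witt ring of $k$. Let $\mathcal W$ be the smooth locus of $\{G=0\}$ over the valuation ring of $K$. Its fibers are $W$ and $V^\circ$. The local ring $A$ of $\mathcal W$ at the generic point of $V^\circ$ is a discrete valuation ring with fraction field $K(W)$ and residue field $k(V)$. The specialization map for $\mathcal W_A\to\Spec A$ (\S20.3, \cite{Fulton}) needs no properness. It sends $\delta_W$ to $\delta_V$, since both lie on the diagonal section. So $T\delta_V=0$, and $p\mid T$ by Lemma \ref{lem:chow}.

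To get an example over $\QQ$, choose $G$ with integer coefficients and $G\equiv G_p \pmod p$ for all $p<d$. Such polynomials are Zariski dense by the Chinese remainder theorem. So we can take $X$ quasi-smooth, and the same argument applies.

For the upper bound we adapt Roitman's argument with lines of maximal contact (see \cite{CL}). Let $E$ be a field containing $\CC$. Polynomials $x_i(z)\in E[z]$ with $\deg x_i\le w_i$ define a map from $\PP^1_E$ to the weighted projective space, which avoids $t=z=0$. If its image is not contained in $X$, it cuts out a zero-cycle of degree $d$ in the smooth locus of $X_E$. These cycles form a finite flat family over an open subset of an affine space. So all of them are rationally equivalent on $\widetilde X_E$ to one cycle $\zeta$ defined over $\CC$.

Let $F=\CC(X)$, and translate the coordinates over $F$ so that $\delta_X$ is the origin. Then $G$ has no constant term, and its other coefficients are still algebraically independent over $\QQ$. Write
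\[
x_i(z)=\sum_{j=1}^{w_i}c_{ij}z^j,\qquad G(z,x(z))=\sum_{l=1}^dP_l(c)\,z^l.
\]
There are $\sum w_i=d-1$ unknowns $c_{ij}$. Give $c_{ij}$ the degree $j$. Then $P_l$ has degree at most $l$, and its part $P_l^0$ of degree $l$ is the coefficient of $z^l$ in $G(0,x(z))$.

We claim that $P^0_1,\ldots,P^0_{d-1}$ have no common zero other than $c=0$. Let $D\subset\Aff^n$ be the geometric generic fiber of the projection $W\to\Aff^1$ to the $z$-line. Over $\overline F$ it has the equation $G(0,x)=0$, and the origin is $\delta_D$. A nonzero common zero gives a non-constant polynomial map $x:\Aff^1\to\Aff^n$ over $\overline F$ with $x(0)=\delta_D$ and $G(0,x(z))=\lambda z^d$. This map is proper. If $\lambda=0$, it lands in $D$, and $\delta_D=0$ in $\CH_0(D_{\overline F})$. If $\lambda\neq0$, we intersect $x_*[\Aff^1]\in\CH_1(\Aff^n)=0$ with $D$ and get $d\,\delta_D=0$.

In either case $\delta_D$ is torsion already over the function field of $D$. So on a smooth projective model $\widetilde D$ a multiple of the diagonal is rationally equivalent to a cycle supported on $(B\times\widetilde D)\cup(\widetilde D\times B)$, for some divisor $B$. Then $H^0(\widetilde D,K_{\widetilde D})=0$ by \cite{BS}. But the closure of $D$ is a quasi-smooth hypersurface of degree $d=1+\sum w_i$ in $\PP(1,w_1,\ldots,w_n)$, which has geometric genus one. This proves the claim.

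By the weighted B\'ezout theorem, the scheme $S=\{P_1=\cdots=P_{d-1}=0\}$ is now finite over $F$, of length
\[
M=\frac{(d-1)!}{w_1!\cdots w_n!}.
\]
The coefficient of $z^d$ in $G$ does not occur in the equations of $S$, and it occurs in $P_d$ only as the constant term. By algebraic independence, $P_d$ is nonzero at every point of $S$. So each point $y\in S$ gives a curve which cuts out exactly the cycle $d\,\delta_X$. Thus $d\,\delta_X=\zeta$ in $\CH_0(\widetilde X_{F(y)})$. Push these relations forward to $F$ and add them with the multiplicities of $S$. We get $Md\,\delta_X=M\zeta$ in $\CH_0(\widetilde X_F)$. Since $\CH_0(\widetilde X)=\ZZ$, it follows that $\Tor(X)$ divides $Md=d!/\prod w_i!$.
\end{proof}

\begin{rem}
We have answered Question \ref{ques:main} only from below. The number $d_n$ is the limit of this construction, because a positive $\eps$ is always at least $1/d_n$ \cite{Curtiss}. Moreover all our examples in characteristic $p$ are singular. So they do not decide whether a bound linear in $n$ suffices for smooth Fano varieties. Nor do they contradict the conjecture of Lehmann and Tanimoto (Conjecture 3.7, \cite{LT}) that smooth globally $F$-regular Fano varieties are separably rationally connected.
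\end{rem}

\end{document}
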